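\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{quotthm}{Theorem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\co}{\colon\thinspace}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title{Degree-one maps, trivial links and four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gadgil showed that a closed, oriented $3$-manifold $M$ has a degree-one
map to $N$ exactly when it is the result of surgery about a link of
unknots in $N$. We find the optimal quantitative form of this theorem.
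If a link with $n$ null-homotopic components gives $M$, then for every
$k\geq 2$ so does a union of $k$ trivial links with at most
$n+1+\lceil n/(k-1)\rceil$ components in all. Thus $n+2$ unknots
suffice, as do two trivial links with $2n+1$ components between them.
The bound cannot be lowered for any $N$, $n$ or $k$, even by allowing
rational surgery coefficients.

We also determine exactly how many blow-ups of each sign are needed
for all such $M$ to embed in a blow-up of $N\times I$, separating the
boundary components.
\end{abstract}

\maketitle

\section{Introduction}

All manifolds are smooth and oriented, and $M$ and $N$ denote closed,
connected $3$-manifolds. We say that $M$ \emph{dominates} $N$ if some
map $M\to N$ has degree one. A link in $N$ is \emph{null} if its
components are null-homotopic, and \emph{trivial} if they bound
disjoint embedded discs. The empty link is trivial. Components of a
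null link have preferred longitudes, so their framings are integers.
\emph{Surgery} will mean surgery about a framed link, while \emph{Dehn
surgery} allows rational coefficients.

Boileau and Wang~\cite{BW} showed that the result of surgery about a
null link in $N$ dominates $N$. Every degree-one map arises in this
way, as Garoufalidis and Levine observed~\cite[Lemma~2.4]{GL}.
Gadgil~\cite{Ga} proved that the components can even be taken to be
unknotted.

\begin{quotthm}[Gadgil]
The manifold $M$ dominates $N$ if and only if it is the result of
surgery about a link in $N$ whose components are unknots.
\end{quotthm}

Gadgil's proof passes from a null link to a link of unknots by adding a
component for each crossing that has to be changed. So it gives no
bound in terms of the number $n$ of components of the null link. For
$N=S^3$, Guo and Yu~\cite{GY} showed that $3n$ unknots suffice, and
asked whether two suffice when $n=1$.

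We show that $n+2$ unknots suffice in every $N$. This is one end of a
family of results, in which we ask that the link be a \emph{union of
$k$ trivial links}, i.e., that its components can be partitioned into
$k$ sublinks each of which is trivial. Different sublinks may link one
another.

\begin{theorem}\label{upper}
Suppose $M$ is obtained from $N$ by surgery about a null link with
$n\geq 1$ components. Then, for every $k\geq 2$, $M$ is obtained from
$N$ by surgery about a union of $k$ trivial links having at most
\[
 n+1+\left\lceil \frac{n}{k-1}\right\rceil
\]
components in all. If $n\geq 2$, all the framings can be taken to be
$\pm1$.
\end{theorem}

In particular, $M$ dominates $N$ if and only if it is obtained by
$\pm1$-framed surgery about a union of two trivial links, and $2n+1$
components are then enough. One trivial link gives only connected sums
of $N$ with lens spaces and copies of $S^1\times S^2$. The mere
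existence of a description by two trivial links can also be extracted
from the crossing changes in~\cite{Ga}. The point here is the number
of components, which is best possible in every case.

\begin{theorem}\label{lower}
For every $N$ and every $n\geq1$ there is a manifold $M$, obtained from
$N$ by surgery about a null link with $n$ components, with the
following property. For every $k\geq2$, a union of $k$ trivial links
in $N$ on which some Dehn surgery gives $M$ has at least
$n+1+\lceil n/(k-1)\rceil$ components.
\end{theorem}

Thus this $M$ is not the result of Dehn surgery about $n+1$ unknots.
The case $N=S^3$, $n=1$ answers the question of Guo and Yu in the
negative. For $N=S^3$ the least possible $n$ is the surgery number of
Auckly~\cite{Au}, which Daemi, Liu and Miller Eismeier~\cite{DLM} have
recently shown to be unbounded on homology spheres. Our theorems
concern the further cost of requiring the link to be simple.

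We next turn to $4$-manifolds. For $a,b\geq 0$ let
\[
 W_{a,b}=(N\times I)\,\#_a\,\C P^2\,\#_b\,\overline{\C P^2}.
\]
Call an embedding of $M$ in the interior of $W_{a,b}$ \emph{separating}
if it separates the two boundary components and $M$ is homologous to
$N\times\{0\}$. The second theorem of~\cite{Ga} says that $M$ dominates
$N$ if and only if it has a separating embedding in some $W_{a,b}$. We
obtain the sharp form of this too.

\begin{theorem}\label{embed}
Fix $N$ and integers $n\geq1$ and $a,b\geq 0$. The following are
equivalent.
\begin{enumerate}
\item Every manifold obtained from $N$ by surgery about a null link
with $n$ components has a separating embedding in $W_{a,b}$.
\item $\min(a,b)\geq n$ and $\max(a,b)\geq n+1$.
\end{enumerate}
\end{theorem}

The implication from (2) to (1) is the familiar doubling construction,
and the new part is the converse.

Our constructions rest on sliding over a $0$-framed meridian, which is
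the trick of Norman~\cite{No}. For a knot in $S^3$ it is closely related
to Ohyama's theorem that two twists suffice to untie any knot
(\cite{Oh}, see also~\cite{Li}). We use the same auxiliary Hopf links
repeatedly, and let \emph{both} components of each serve as meridians.
For the lower bounds, an argument with Alexander modules comes within
one of the answer, and the last component is detected by Furuta's
$10/8$ theorem. That theorem was applied to the two spin structures on
a $0$-surgery by Donald and Vafaee~\cite{DV}, to surgery numbers by Liu
and Piccirillo~\cite{LP}, and to embeddings by Aceto, Golla and
Larson~\cite{AGL}. We also use signatures of covers to obstruct
embeddings, following Gilmer and Livingston~\cite{GiL}.

\section{Degree-one maps and trivial links}

This section contains the proof of Theorem~\ref{upper}. We refer
to~\cite[Chapter~5]{GS} for Kirby calculus. Call two framed links in
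$N$ \emph{equivalent} if they are related by isotopies and handle
slides. Equivalent links have diffeomorphic \emph{traces}, the trace
being $N\times I$ with $2$-handles attached along the link. A link
equivalent to a null link is null. Sliding a component of framing $e$
over one of framing $e'$ gives a framing congruent to $e+e'$ modulo $2$.

We shall often operate on a sublink $L_0$ of a link $L$. Isotopies of
$L_0$ extend to ambient isotopies, and the bands used for slides can be
taken thin and disjoint from $L-L_0$. Hence any equivalence of $L_0$
can be carried out within $L$. A sublink of $L$ none of whose
components is slid keeps its framed isotopy class, though it may link
the other components in a new way.

Let $U(a,b)$ be the trivial link with $a$ components framed $+1$ and
$b$ components framed $-1$. Let $H(e)$ be a Hopf link in a ball, with
framings $0$ and $e$. By standard slides, $H(e)$ is equivalent to
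$H(e+2)$, $H(1)$ is equivalent to $U(1,1)$, and $H(0)$ is equivalent to
$H(1)$ in the presence of a split $\pm1$-framed unknot. This gives the
following.

\begin{lemma}\label{hopf}
The split union of $H(e_1),\dots,H(e_p)$ and $U(a,b)$ is equivalent to
$U(a+p,b+p)$, provided that $a+b>0$ or some $e_i$ is odd. The
equivalence takes place in any ball containing the link.\qed
\end{lemma}

We say that components $x_1,\dots,x_c$ of a link are \emph{meridians}
of components $P_1,\dots,P_c$ if they bound disjoint discs such that
the interior of the $i$th disc meets the link in a single transverse
point, lying on $P_i$. We use Norman's trick in the following form.

\begin{lemma}\label{norman}
Consider a null framed link $P\cup X\cup R$ in which the components
$x_i$ of $X$ are $0$-framed meridians of the components $P_i$ of $P$.
By isotopies and by sliding components of $P\cup R$ over components of
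$X$, it can be changed to the split union of $R$ and Hopf links
$x_i\cup P_i=H(e_i)$. Here $e_i\in\{0,1\}$ is the parity of the
original framing of $P_i$.
\end{lemma}

\begin{proof}
As $P$ is null, it is homotopic to a trivial link in a ball missing
$R$. A generic homotopy consists of isotopies and finitely many
crossing changes, each between a strand of some $P_i$ and a strand of
$P\cup R$. To make such a change, move $x_i$ along $P_i$ to the
crossing and slide the other strand over $x_i$. The $x_i$ remain
meridians. Framings change by even integers, and the framed link $R$ is
unchanged since $x_i$ is $0$-framed and bounds a disc missing $R$. We
arrive at split Hopf links, and further slides of $P_i$ over $x_i$
reduce the framing of $P_i$ to $0$ or $1$.
\end{proof}

The main step is to show that a $\pm1$-framed trivial link with $d+1$
components can be used to simplify any $d$ other components, and is
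recovered intact at the end. Let
\[
 U_d=U\bigl(\lceil (d+1)/2\rceil,\lfloor (d+1)/2\rfloor\bigr).
\]

\begin{proposition}\label{key}
Let $d\geq2$. Let $J\cup U$ be a null framed link such that $U$ is
isotopic to $U_d$ and $J$ has $c$ components, $1\leq c\leq d$. Then
$J\cup U$ is equivalent to a link $J'\cup U'$ such that $U'$ is
isotopic to $U_d$ and $J'$ is a trivial link with framings $\pm1$.
\end{proposition}

\begin{proof}
Take disjoint discs bounded by the components of $U$, and slide the
strands of $J$ that pass through a disc over its boundary. As the
framings of $U$ are $\pm1$, this frees the discs from $J$, at the cost
of a full twist in the strands. So we may assume that $U$ lies in a
ball missing $J$.

Let $p=\lceil c/2\rceil$ and $q=\lfloor c/2\rfloor$, and note that
$p\leq\lfloor (d+1)/2\rfloor$. By Lemma~\ref{hopf} we can replace $U$
by the split union of Hopf links $x_i\cup y_i$, $1\leq i\leq p$, and a
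$\pm1$-framed trivial link $R$ with $d+1-2p$ components. Here all the
$x_i$ and $y_i$ have framing $0$, except that $y_p$ has framing $1$ if
$c$ is odd. The lemma applies because $R$ is non-empty if $c$ is even.
Label the components of $J$ as $A_1,\dots,A_p,B_1,\dots,B_q$. We
arrange two parity conditions.
\begin{enumerate}
\item[(i)] \emph{If $c$ is even, some $B_i$ has odd framing.} If none
does, slide $B_1$ over a component of $R$, keeping away from the Hopf
links.
\item[(ii)] \emph{If $R$ is empty, the framings of $A_i$ and $y_i$ have
odd sum for some $i$.} In this case $c=d$ is odd, so $p\geq2$. If $J$
has a component with even framing, label it $A_p$ and take $i=p$.
Otherwise take $i=1$.
\end{enumerate}

Fix the standard discs bounded by the $x_i$ and the $y_i$. For
$1\leq i\leq p$, slide $A_i$ over $y_i$ along a band missing the discs
of all the $x_j$, and call the result $z_i$. For $1\leq i\leq q$, slide
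$B_i$ over $x_i$ along a band missing the discs of all the $y_j$, and
call the result $w_i$. The link is now the disjoint union of the
sublinks
\[
 S=\{x_1,\dots,x_p,z_1,\dots,z_p\}\cup R,\qquad
 S'=\{y_1,\dots,y_p,w_1,\dots,w_q\}.
\]

Consider $S$ by itself. In this link the $x_i$ are $0$-framed meridians
of the $z_i$. By Lemma~\ref{norman}, $S$ is equivalent to the split
union of $R$ and $p$ Hopf links. By (ii) and Lemma~\ref{hopf}, it is
equivalent to $U_d$.

Now consider $S'$ by itself. In this link $y_1,\dots,y_q$ are
$0$-framed meridians of $w_1,\dots,w_q$. If $c$ is odd there is one
other component, the $1$-framed unknot $y_p$. If $c$ is even, some
$w_i$ has odd framing by (i). In both cases Lemmas~\ref{norman}
and~\ref{hopf} show that $S'$ is equivalent to $U(p,q)$.

Operating on either of $S$ and $S'$ preserves the framed isotopy class
of the other. So we can carry out both equivalences in turn, and take
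$U'$ and $J'$ to be the resulting sublinks.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
Let $L$ be the given null link and let $d=\lceil n/(k-1)\rceil$.

Suppose first that $d\geq2$. Partition $L$ into at most $k-1$ non-empty
sublinks $J_1,J_2,\dots$, each with at most $d$ components. Add a split
copy $U$ of $U_d$, which does not change the result of surgery. Apply
Proposition~\ref{key} to the sublink $J_1\cup U$, obtaining
$J_1'\cup U'$. Then apply it to $J_2\cup U'$, which does not alter the
framed isotopy class of $J_1'$, and so on. In the end we have the
trivial links $J_i'$ and a copy of $U_d$. There are $n+d+1$ components,
all framed $\pm1$.

Now suppose that $d=1$, so that $k\geq n+1$. Let $A_1,\dots,A_n$ be the
components of $L$. Add a split Hopf link $x\cup y$, with $x$ framed $0$
and $y$ framed $1$. Slide each $A_i$ over $y$ along a band missing the
disc of $x$, and call the result $z_i$. For each $i$, $x$ is a meridian
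of $z_i$ in the sublink $x\cup z_i$. Apply Lemma~\ref{norman} to these
sublinks in turn. At the $i$th step only $z_i$ is slid, so $x\cup y$
and the sublinks $x\cup z_j$, $j\neq i$, are preserved. Each $z_i$
becomes an unknot with framing $0$ or $1$. Finally, replace $x\cup y$
by the equivalent link $U(1,1)$. We obtain a union of $n+1$ trivial
links with $n+2$ components. If all the framings of $L$ are even, then
all the new framings are $\pm1$.

It remains to obtain framings $\pm1$ when $d=1$, $n\geq2$ and some
framing of $L$ is odd. By sliding over a component with odd framing, we
make all the framings of $L$ odd. This time add a split Hopf link
$x\cup y$ with both framings $0$. Slide $A_1$ over $x$, missing the
disc of $y$, to get $w$. For $i\geq2$, slide $A_i$ over $y$, missing
the disc of $x$, to get $z_i$. As before, slides over $x$ turn each
$z_i$, $i\geq3$, into a $1$-framed unknot. By Lemmas~\ref{norman}
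and~\ref{hopf}, each of the disjoint sublinks $x\cup z_2$ and $y\cup w$
is equivalent to $U(1,1)$. We obtain a union of $n$ trivial links with
$n+2$ components, all framed $\pm1$.
\end{proof}

\begin{remark}
The theorem applies to individual maps. By~\cite[Lemma~2.4]{GL}, a
degree-one map $f\co M\to N$ extends to a retraction onto $N$ of the
trace of some null link $L$. Our construction replaces this trace by
its connected sum with a closed $4$-manifold. Collapsing that summand
shows that $f$ also extends to a retraction of the new trace.
\end{remark}

\begin{remark}
In the first construction for $d=1$, we slide only over $x$ and $y$.
So it also works if $L$ has rational coefficients: any Dehn surgery
about a null link with $n$ components gives the same manifold as a Dehn
surgery about $n+2$ unknots.
\end{remark}

\section{The number of components}

We now prove Theorem~\ref{lower}. Fix $N$ and $n\geq1$. For odd
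$g\geq3$, let $K_g$ be the connected sum of the right-handed torus knot
$T(2,2g+1)$ and $g$ copies of the stevedore knot $6_1$. Recall that
$6_1$ is smoothly slice and has Alexander polynomial $(2t-1)(t-2)$. Let
$Y_g$ be the result of $0$-surgery about $K_g$, and let
\[
 M_g=N\,\#_n\,Y_g .
\]
Then $M_g$ is obtained from $N$ by surgery about a null link with $n$
components, namely $n$ copies of $K_g$ in disjoint balls. We show that
$M_g$ has the required property when $g$ is large.

For a prime $p$ we have $H^1(M_g;\F_p)=H^1(N;\F_p)\oplus\F_p^n$. We say
that a class is \emph{supported on $N$} if it lies in the first
summand, i.e., if it vanishes on each copy of $Y_g$. The stevedore
summands are used in the following lemma.

\begin{lemma}\label{cocycle}
Suppose $M_g$ is obtained from $N$ by Dehn surgery about a link $L$
with $m$ components, where $g>m+\rank\pi_1(N)$. Let $T$ be a trivial
sublink of $L$ and let $p$ be a prime. Then any class
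$\chi\in H^1(M_g;\F_p)$ that vanishes on the meridians of $L-T$ is
supported on $N$.
\end{lemma}

\begin{proof}
Suppose not. After multiplying $\chi$ by a unit, we may assume that it
takes the value $1$ on the meridian of $K_g$ in one copy of $Y_g$.
Choose a prime $\ell$ dividing $2^p-1$, so that $2$ has order $p$ in
$\F_\ell^\times$. Let $G=\pi_1(M_g)$, and let $Z^1$ be the vector space
of cocycles, i.e., functions $c\co G\to\F_\ell$ with
\[
 c(hh')=c(h)+2^{\chi(h)}c(h').
\]
We estimate its dimension in two ways.

The chosen copy of $\pi_1(Y_g)$ is a free factor of $G$, so its
cocycles extend to $G$. It surjects onto $\mathcal A\rtimes\Z$, where
$\mathcal A$ is the Alexander module of $K_g$. Let $t$ act on $\F_\ell$
as multiplication by $2$. Then every $\Z[t^{\pm1}]$-linear map
$\phi\co\mathcal A\to\F_\ell$ gives a cocycle $(u,t^j)\mapsto\phi(u)$.
Each of the $g$ stevedore knots contributes a direct summand to
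$\mathcal A$. This summand has a square presentation matrix whose
determinant vanishes at $t=2$, so it admits a non-zero map $\phi$.
Hence $\dim Z^1\geq g$.

On the other hand, the cocycles vanishing on one chosen meridian of
each component of $L-T$ form a subspace of codimension at most $m-|T|$.
As $\chi$ also vanishes on these meridians, such cocycles descend to
the quotient of $G$ by their normal closure. That group is a quotient
of $\pi_1(N_T)$, where $N_T$ is the result of the given Dehn surgery
about $T$ alone. As $T$ is trivial, $\pi_1(N_T)$ is the free product of
$\pi_1(N)$ and $|T|$ cyclic groups. A cocycle is determined by its
values on generators, so $\dim Z^1\leq m+\rank\pi_1(N)<g$, a
contradiction.
\end{proof}

The torus knot summand is used to control spin structures. We need the
following theorem, due to Furuta~\cite{Fu} for indefinite intersection
forms and to Donaldson~\cite{Do} for definite ones.

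\begin{quotthm}[Donaldson, Furuta]
Every closed, smooth, spin $4$-manifold $X$ satisfies
$b_2(X)\geq\frac54|\sigma(X)|$.
\end{quotthm}

Let $X_0$ be the $4$-ball with a $0$-framed $2$-handle attached along
$K_g$. It is spin, and induces one of the two spin structures on $Y_g$,
which we call $\s_0$. A spin structure on $M_g$ is \emph{standard} if
it restricts to $\s_0$ on each copy of $Y_g$. There are as many
standard spin structures on $M_g$ as there are spin structures on $N$.

\begin{lemma}\label{spin}
Given $C$, the following holds for all sufficiently large odd $g$. If
$V$ is a spin cobordism from $N$ to $M_g$ with $b_2(V)\leq C$, then the
induced spin structure on $M_g$ is standard.
\end{lemma}

\begin{proof}
Let $\gamma=4g+4$. By~\cite{Mo}, $+1$-surgery about $T(2,2g+1)$ gives,
up to orientation, the Brieskorn sphere $\Sigma(2,2g+1,4g+1)$. This
bounds the star-shaped plumbing with central weight $-2$ and arms
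\[
 (-2),\qquad(-2,-g-1),\qquad(\underbrace{-2,\dots,-2}_{4g}).
\]
Indeed, the arms give the fractions $2$, $(2g+1)/(g+1)$ and
$(4g+1)/4g$, and
\[
 -2+\frac12+\frac{g+1}{2g+1}+\frac{4g}{4g+1}=-\frac1{2(2g+1)(4g+1)} .
\]
The plumbing is definite of rank $\gamma$, and it is spin as $g$ is
odd.

Let $\Sigma$ be the result of $+1$-surgery about $K_g$. As $K_g$ is
concordant to $T(2,2g+1)$, $\Sigma$ is homology cobordant to the
Brieskorn sphere. So it too bounds a definite spin $4$-manifold with
$b_2=\gamma$. Further, $Y_g$ is obtained by integral surgery about the
core of the surgery torus in $\Sigma$, and the framing is $0$ since
$H_1(Y_g)=\Z$. Attaching the corresponding $2$-handle gives a spin
$4$-manifold $X_1$ with boundary $Y_g$, with $b_2(X_1)=\gamma+1$ and
$|\sigma(X_1)|=\gamma$. The spin structure $\s_1$ that it induces on
$Y_g$ is not $\s_0$. Otherwise $X_1\cup -X_0$ would be a closed spin
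manifold with $|\sigma|=\gamma\geq16$ and $b_2\leq\gamma+3$.

For each spin structure on $N$, fix a spin $4$-manifold that it bounds.
Suppose the spin structure induced by $V$ on $M_g$ restricts to $\s_1$
on exactly $j\geq1$ copies of $Y_g$. Then it extends over the boundary
connected sum of one of our fillings of $N$, $j$ copies of $X_1$ and
$n-j$ copies of $X_0$. It also extends over the union of $V$ and a
filling of $N$. Glue these two manifolds along $M_g$ to get a closed
spin manifold $X$. By the Mayer--Vietoris sequence and the additivity
of the signature,
\[
 b_2(X)\leq j\gamma+C',\qquad|\sigma(X)|\geq j\gamma-C',
\]
where $C'$ depends only on $N$, $n$ and $C$. The quoted theorem gives
$j\gamma\leq9C'$, which is false for large $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Choose an odd $g>2n+\rank\pi_1(N)$ for which Lemma~\ref{spin} holds
with $C=b_2(N)+n$. Suppose $M_g$ is obtained by Dehn surgery about
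$L=T_1\cup\dots\cup T_k$, with each $T_j$ trivial. We may discard
components on which the surgery is trivial. Let the remaining
components be $L_1,\dots,L_m$, with coefficients $\alpha_i/\beta_i$ in
lowest terms and $\beta_i\geq1$. As the bound to be proved is at most
$2n+1$, we may assume that $m\leq2n$. So Lemma~\ref{cocycle} applies.

Let $E$ be the exterior of $L$. As $L$ is null,
$H_1(E)\cong H_1(N)\oplus\Z^m$, where the meridians $\mu_i$ form a
basis of the second summand. The preferred longitude $\lambda_i$ is
homologous to $\sum_{j\neq i}\lk(L_i,L_j)\mu_j$. Define an $m\times m$
matrix $\Lambda$ by
\[
 \Lambda_{ii}=\alpha_i,\qquad
 \Lambda_{ij}=\beta_i\lk(L_i,L_j)\quad(i\neq j).
\]
For every prime $p$, evaluation on the meridians gives an exact
sequence
\begin{equation}\label{exact}
 0\to H^1(N;\F_p)\to H^1(M_g;\F_p)\to
 \{v\in\F_p^m:\Lambda v=0\}\to0 .
\end{equation}
Hence $\Lambda$ has nullity $n$, and rank $r=m-n$, modulo every prime.

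\begin{lemma}\label{indep}
Let $T$ be one of the $T_j$. Modulo every prime, the columns of
$\Lambda$ indexed by $T$ are linearly independent, and so are the rows
indexed by $T$. In particular $|T|\leq r$.
\end{lemma}

\begin{proof}
By Lemma~\ref{cocycle}, the classes in $H^1(M_g;\F_p)$ vanishing on the
meridians of $L-T$ form a space of dimension at most
$\dim H^1(N;\F_p)$. By~\eqref{exact}, it follows that no non-zero
vector in the kernel of $\Lambda$ is supported on $T$. This proves the
claim about columns.

Suppose a row vector $w$ is supported on $T$ and $w\Lambda=0$. Put
$v_i=\beta_iw_i$. Then for each $j$,
\[
 \alpha_jw_j+\sum_{i\neq j}\lk(L_i,L_j)v_i=0 .
\]
Multiplying by $\beta_j$ gives $\Lambda v=0$, so $v=0$. Thus
$\alpha_jw_j=\beta_jw_j=0$ for all $j$. As $\alpha_j$ and $\beta_j$ are
coprime, $w=0$.
\end{proof}

Since $m\geq n\geq1$, some $T_j$ is non-empty, and so $r\geq1$.

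\begin{lemma}\label{one}
At most one of the $T_j$ has $r$ components.
\end{lemma}

\begin{proof}
We first consider a single $T=T_j$ with $|T|=r$, and work modulo a
prime $p$. By Lemma~\ref{indep}, the rows indexed by $T$ span the row
space. So a vector supported on $T$ that is annihilated by these rows
is in the kernel of $\Lambda$, and hence is zero. Thus the $T\times T$
submatrix of $\Lambda$ is non-singular. As $T$ is trivial, this
submatrix is diagonal with entries $\alpha_i$. Since $p$ is arbitrary,
$\alpha_i=\pm1$ for the components of $T$.

Next let $L_i$ be a component outside $T$. The columns indexed by $T$
span the column space modulo $p$, so there is a vector $v$ in the
kernel with $v_i=1$. If $p$ divided $\beta_i$, the $i$th row of
$\Lambda v=0$ would say that $p$ divides $\alpha_i$. Hence $\beta_i=1$.

Now suppose that two of the sublinks, $T$ and $T'$, have $r$
components. Every component lies outside one of them, so all the
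coefficients are integers, and those of $T$ and $T'$ are $\pm1$. The
manifold $N_T$ obtained by surgery about $T$ is diffeomorphic to $N$.
In it $L-T$ is a null framed link with $n$ components, as blowing down
$T$ only inserts full twists. Applying~\eqref{exact} to this link shows
that its linking matrix vanishes modulo every prime, so all its
framings are $0$.

It follows that every spin structure on $N_T$ extends over the trace
$V$ of this link. As $b_2(V)\leq b_2(N)+n$, the resulting spin
structure on $M_g$ is standard by Lemma~\ref{spin}. It agrees on $E$
with the one we started from. Since $H^1(N_T;\F_2)\to H^1(E;\F_2)$ is
injective, distinct spin structures on $N_T$ give distinct ones on
$M_g$. By counting, we obtain all the standard spin structures in this
way. The same holds for $T'$. So if $\s$ is a standard spin structure,
its restriction to $E$ extends over both $N_T$ and $N_{T'}$.

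Consider the boundary torus of $E$ around a component $L_i$ of $T$. On
its first homology modulo $2$, $\s$ defines a quadratic function $Q$,
with $Q(u+u')=Q(u)+Q(u')+u\cdot u'$. This vanishes on an essential
simple closed curve exactly when $\s$ extends over a $2$-handle
attached along the curve. Extension over $N_{T'}$ gives $Q(\mu_i)=0$,
and extension over $N_T$ gives $Q(\mu_i+\lambda_i)=0$. Also
$Q(\lambda_i)=0$, because $\lambda_i$ bounds a disc in the exterior of
$T$, which is contained in $N_T$. This contradicts
$Q(\mu_i+\lambda_i)=Q(\mu_i)+Q(\lambda_i)+1$.
\end{proof}

By Lemmas~\ref{indep} and~\ref{one},
\[
 n+r=m\leq r+(k-1)(r-1).
\]
Hence $r\geq1+\lceil n/(k-1)\rceil$, and Theorem~\ref{lower} follows.
\end{proof}

\section{Embeddings in $4$-manifolds}

The manifolds $M_g$ also show that the bounds in Theorem~\ref{embed}
are necessary. We need a $4$-dimensional counterpart of
Lemma~\ref{cocycle}.

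Let $\rho(Z,\chi)$ be the Atiyah--Singer invariant~\cite{AS} of a
closed $3$-manifold $Z$ with a class $\chi\in H^1(Z;\F_2)$. It vanishes
if $\chi=0$, changes sign with the orientation, and is additive under
disjoint unions and connected sums. If $Z=\partial V$ and $\chi$
extends over $V$, with corresponding double cover $\widetilde V$, then
$\rho(Z,\chi)=2\sigma(V)-\sigma(\widetilde V)$. If $Z$ is the result of
$0$-surgery about a knot and $\chi\neq0$, then $\rho(Z,\chi)$ is, up to
sign, the signature of the knot~\cite[Lemma~3.1]{CG}. In particular
$|\rho(Y_g,\chi)|=2g$ for the non-zero class $\chi$.

\begin{lemma}\label{sign}
Given $C$, the following holds for all sufficiently large odd $g$. If
$V$ is a cobordism from $N$ to $M_g$ with $\dim H_2(V;\F_2)\leq C$,
then the restriction to $M_g$ of any class $\chi\in H^1(V;\F_2)$ is
supported on $N$.
\end{lemma}

\begin{proof}
The Gysin sequence of the double cover gives
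$\dim H_2(\widetilde V;\F_2)\leq2C$, so $|\rho(\partial V,\chi)|\leq4C$.
Let $D$ be the maximum of $|\rho(N,\cdot)|$ on the finite set
$H^1(N;\F_2)$. If $\chi$ is non-zero on $j\geq1$ copies of $Y_g$, these
contribute equally to $\rho$, and so
$|\rho(\partial V,\chi)|\geq2gj-2D$. This is impossible if $g>2C+D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{embed}]
Assume (2), and let $M$ be obtained by surgery about a null link $L$
with $n$ components. Add to $L$ a $0$-framed meridian of each component
and a split copy of $U(a-n,b-n)$, which is non-empty. By
Lemmas~\ref{norman} and~\ref{hopf}, the resulting link is equivalent to
$U(a,b)$, so its trace is $W_{a,b}$. If we attach the handles along $L$
first, then $M$ appears as an intermediate level. This is a separating
embedding.

Conversely, assume (1). Let $C=2\dim H_1(N;\F_2)+n+a+b$, and choose $g$
so that Lemmas~\ref{spin} and~\ref{sign} hold for this $C$. A
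separating embedding of $M_g$ splits $W=W_{a,b}$ into pieces $V_0$ and
$V_1$, with $V_i$ containing $N\times\{i\}$. Both $V_0$ and $-V_1$ are
cobordisms from $N$ to $M_g$. By the Mayer--Vietoris sequence,
\[
 \dim H_2(V_i;\F_2)\leq\dim H_2(M_g;\F_2)+\dim H_2(W;\F_2)=C .
\]

Consider the connecting homomorphism
$\delta\co H^1(M_g;\F_2)\to H^2(W;\F_2)$. Its kernel is spanned by
restrictions of classes on $V_0$ and $V_1$, which are supported on $N$
by Lemma~\ref{sign}. The kernel also contains the image of
$H^1(W;\F_2)\cong H^1(N;\F_2)$, and this space injects because the
composition $M_g\to W\to N$ has degree one. Comparing dimensions,
\begin{equation}\label{kernel}
 \ker\delta=\{\text{classes supported on }N\}
 =\operatorname{im}\bigl(H^1(W;\F_2)\to H^1(M_g;\F_2)\bigr).
\end{equation}

Let $\Gamma\cong\Z^{a+b}$ be the kernel of
$H^2(W;\Z)\to H^2(N\times\{0\};\Z)$. It has a basis dual to the
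projective lines, in which the intersection form is
$a\langle1\rangle\oplus b\langle-1\rangle$. The integral connecting
homomorphism $\delta_\Z$ takes values in $\Gamma$. Its image is
isotropic, as it consists of classes dual to surfaces in $M_g$, and any
two such surfaces can be made disjoint by pushing one off $M_g$.

Let $\Z^n\subset H^1(M_g;\Z)$ be the summand coming from the copies of
$Y_g$. By~\eqref{kernel}, the reduction modulo $2$ of
$\delta_\Z\co\Z^n\to\Gamma$ is injective. So $\Gamma$ contains an
isotropic sublattice of rank $n$, and therefore $\min(a,b)\geq n$.

It remains to exclude $a=b=n$. In that case the image $\Pi$ of $\Z^n$
in $\Gamma/2\Gamma$ is isotropic of half the dimension, so
$\Pi=\Pi^\perp$. The class $w_2(W)\in\Gamma/2\Gamma$ is the sum of the
basis vectors, and satisfies $w_2(W)\cdot v=v\cdot v=0$ for $v\in\Pi$.
Hence $w_2(W)$ lies in $\Pi$, and so in the image of $\delta$. It thus
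vanishes on $V_0$ and on $V_1$, and we can choose spin structures on
both.

By Lemma~\ref{spin}, both induce standard spin structures on $M_g$.
These differ by a class supported on $N$, which extends over $V_0$
by~\eqref{kernel}. After changing the spin structure on $V_0$ by this
extension, the two agree on $M_g$. So $W$ is spin, which is absurd as
it has a $\C P^2$ summand.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGL}
P.~Aceto, M.~Golla and K.~Larson, \emph{Embedding 3-manifolds in spin
4-manifolds}, J. Topol. \textbf{10} (2017), 301--323.

\bibitem{AS}
M.~F. Atiyah and I.~M. Singer, \emph{The index of elliptic operators.
III}, Ann. of Math. (2) \textbf{87} (1968), 546--604.

\bibitem{Au}
D.~Auckly, \emph{Surgery numbers of 3-manifolds: a hyperbolic example},
Geometric topology (Athens, GA, 1993), Amer. Math. Soc., 1997, 21--34.

\bibitem{BW}
M.~Boileau and S.~Wang, \emph{Non-zero degree maps and surface bundles
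over $S^1$}, J. Differential Geom. \textbf{43} (1996), 789--806.

\bibitem{CG}
A.~J. Casson and C.~McA. Gordon, \emph{On slice knots in dimension
three}, Proc. Sympos. Pure Math. \textbf{32}, Part 2, Amer. Math. Soc.,
1978, 39--53.

\bibitem{DLM}
A.~Daemi, X.~Liu and M.~Miller Eismeier, \emph{Instantons, indefinite
4-manifolds, and Dehn surgery}, arXiv:2608.27904.

\bibitem{DV}
A.~Donald and F.~Vafaee, \emph{A slicing obstruction from the $10/8$
theorem}, Proc. Amer. Math. Soc. \textbf{144} (2016), 5397--5405.

\bibitem{Do}
S.~K. Donaldson, \emph{The orientation of Yang--Mills moduli spaces and
4-manifold topology}, J. Differential Geom. \textbf{26} (1987),
397--428.

\bibitem{Fu}
M.~Furuta, \emph{Monopole equation and the $11/8$-conjecture}, Math.
Res. Lett. \textbf{8} (2001), 279--291.

\bibitem{Ga}
S.~Gadgil, \emph{Degree-one maps, surgery and four-manifolds},
arXiv:0809.3102.

\bibitem{GL}
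S.~Garoufalidis and J.~Levine, \emph{Homology surgery and invariants of
3-manifolds}, Geom. Topol. \textbf{5} (2001), 551--578.

\bibitem{GiL}
P.~M. Gilmer and C.~Livingston, \emph{On embedding 3-manifolds in
4-space}, Topology \textbf{22} (1983), 241--252.

\bibitem{GS}
R.~E. Gompf and A.~I. Stipsicz, \emph{4-manifolds and Kirby calculus},
Graduate Studies in Mathematics \textbf{20}, Amer. Math. Soc., 1999.

\bibitem{GY}
Y.~Guo and L.~Yu, \emph{Surgery on links with unknotted components and
three-manifolds}, arXiv:0801.3309.

\bibitem{LP}
B.~Liu and L.~Piccirillo, \emph{Bounding the Dehn surgery number by
$10/8$}, arXiv:2405.16904.

\bibitem{Li}
C.~Livingston, \emph{Null-homologous unknottings}, arXiv:1902.05405.

\bibitem{Mo}
L.~Moser, \emph{Elementary surgery along a torus knot}, Pacific J.
Math. \textbf{38} (1971), 737--745.

\bibitem{No}
R.~A. Norman, \emph{Dehn's lemma for certain 4-manifolds}, Invent.
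Math. \textbf{7} (1969), 143--147.

\bibitem{Oh}
Y.~Ohyama, \emph{Twisting and unknotting operations}, Rev. Mat. Univ.
Complut. Madrid \textbf{7} (1994), 289--305.

\end{thebibliography}

\end{document}
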